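\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\graph}{\operatorname{graph}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Separation of semialgebraic sets]{An elementary proof of the effective
separation of semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two closed semialgebraic subsets of $\rr^N$, described by
polynomials of degree at most $d$, are regularly separated with exponent
$\frac12((2d-1)^N+1)$. This contains both local estimates of Kurdyka, Spodzieja
and Szlachci\'nska, and a projective change of coordinates gives their global
estimate. The exponent does not depend on the number of inequalities, and the
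intersection need not be isolated. The proof follows the minimum of a function
on a growing box and uses no earlier {\L}ojasiewicz inequality.
\end{abstract}

\subjclass[2020]{14P10, 14P20, 32C07}
\keywords{{\L}ojasiewicz exponent, regular separation, semialgebraic set,
error bound, Perron's theorem}

\maketitle

\section*{Introduction}

Explicit exponents in {\L}ojasiewicz inequalities give finite determinacy
bounds in singularity theory and convergence rates in optimization. Over the
reals, two estimates underlie much of the subject. Let $f$ be a polynomial of
degree $d\ge2$ on $\rr^N$ with $f(0)=0$. If the origin is an isolated zero,
J.~Gwo\'zdziewicz \cite{G} showed, using polar curves, that near the origin
\begin{equation}\label{G}\tag{G}
|f(x)|\ge C|x|^{(d-1)^N+1}.
\end{equation}
Here and below $C$ denotes a positive constant, not always the same one.
J.~Koll\'ar \cite{K} obtained an estimate of this kind for a maximum of
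polynomials, again at an isolated zero. For an arbitrary zero, D.~D'Acunto and
K.~Kurdyka \cite{DK} studied the curve along which $|\nabla f|$ is minimal on
the level sets of $f$, and proved that near the origin
\begin{equation}\label{DK}\tag{DK}
|\nabla f(x)|\ge C|f(x)|^{1-1/(d(3d-3)^{N-1})}.
\end{equation}

From these results K.~Kurdyka and S.~Spodzieja \cite{KS} derived separation
exponents for real algebraic sets. Together with A.~Szlachci\'nska \cite{KSS},
they passed to closed semialgebraic sets $X,Y\subset\rr^N$ by adding a variable
for each inequality. Let $r=r(X)+r(Y)$ count these inequalities and let
$d=\max\{\kappa(X),\kappa(Y)\}$ bound the degrees (see
Section~\ref{local}). Their main theorem \cite[Theorem 1.1]{KSS} says that if
$0\in X\cap Y$, then near the origin
\begin{equation}\label{KSS1}\tag{KSS$_1$}
\dist(x,X)+\dist(x,Y)\ge C\dist(x,X\cap Y)^{d(6d-3)^{N+r-1}},
\end{equation}
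and, when the origin is isolated in $X\cap Y$,
\begin{equation}\label{KSS2}\tag{KSS$_2$}
\dist(x,X)+\dist(x,Y)\ge C|x|^{\frac{(2d-1)^{N+r}+1}{2}}.
\end{equation}
Its global form \cite[Theorem 2.2]{KSS} holds for all $x\in\rr^N$:
\begin{equation}\label{KSS3}\tag{KSS$_3$}
\dist(x,X)+\dist(x,Y)\ge
C\left(\frac{\dist(x,X\cap Y)}{1+|x|^d}\right)^{d(6d-3)^{N+r-1}}.
\end{equation}

G.~Li, B.~S.~Mordukhovich and T.~S.~Ph\d{a}m \cite{LMP} obtained error bounds
with such exponents by variational methods, also starting from \eqref{G} and
\eqref{DK}. S.~Basu and A.~Mohammad-Nezhad \cite{BM} used block elimination to
get an error bound with exponent $d^{O(N^2)}$, independent of the number of
inequalities. For algebraic curves in the plane, P.-D.~Hoang and H.-D.~Nguyen
\cite{HN} recently obtained the exponent $\frac12((2d-1)^2+1)$ without assuming
that the intersection is isolated.

The aim of this note is to prove \eqref{KSS1}, \eqref{KSS2} and \eqref{KSS3}
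by one short argument, which replaces \eqref{G}, \eqref{DK} and the reductions
built on them. It gives the exponent
\[
p(N,d)=\frac{(2d-1)^N+1}{2}
\]
in all cases (Theorems \ref{thmlocal} and \ref{thmglobal}). It also extends
\eqref{G} to non-isolated zeros (Theorem \ref{thmmain}). We do not know of an
earlier proof of these exponents for general $N$. The results of \cite{KSS} on
composition with generic linear mappings are a separate matter and are not
considered here.

The idea is to let a box grow around a point $a$ for as long as it stays away
from the zeros of $f$, and to follow the minimum of $f$ on it. At a minimum
point, each coordinate either equals that of a vertex or has vanishing partial
derivative. An algebraic relation then bounds the gradient from below by the
value of a polynomial at a vertex. The vertices move along straight lines, so
only polynomials in one variable remain to be estimated. Beyond calculus and
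linear algebra, we use just one fact: a polynomial has finitely many critical
values.

Several ingredients are borrowed. The algebraic relation is a case of
O.~Perron's theorem \cite{Pe}, \cite{Pl}, which Z.~Jelonek \cite{J} applied to
the effective Nullstellensatz; we include a proof. Extrema on the faces of a
cube, after a perturbation, appear in \cite{K}, where the use of cubes is
credited to Gwo\'zdziewicz. Bounding a minimum from below face by face, by
means of the lowest coefficient of a deformed characteristic polynomial, is the
method of G.~Jeronimo and D.~Perrucci \cite{JP} (compare J.~Canny \cite{Ca}).
The passage to infinity by a projective transformation follows E.~Cygan
\cite{Cy} and \cite{KS}. What we add is the use of boxes centred at a variable
point \emph{outside} the zero set, with estimates uniform in that point. This
is why the structure of the zero set plays no role.

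\section{Separation at a point}\label{local}

We write $|\cdot|$ for the Euclidean norm and $B(a,\rho)$ for the open ball,
and we put $\dist(x,\emptyset)=1$. A set $X\subset\rr^N$ is \emph{described in
degree} $d$ if it is a finite union of sets of the form
\begin{equation}\label{basic}
\{x\in\rr^N: g_1(x)\ge0,\dots,g_k(x)\ge0\},
\qquad g_s\in\rr[x_1,\dots,x_N],\quad \deg g_s\le d.
\end{equation}
Equations are allowed, since each amounts to two inequalities. Throughout,
$d\ge1$; in degree $0$ one gets only $\emptyset$ and $\rr^N$.

In \cite{KSS} equations are kept apart from inequalities. There $r(X)$ is the
least number of inequalities per piece that suffices to describe $X$, and
$\kappa(X)$ is the least degree of such a description. We need only that
$r(X)\ge0$ and that $X$ is described in degree $\kappa(X)$.

\begin{theorem}\label{thmlocal}
Let $X,Y\subset\rr^N$ be described in degree $d$, and let $0\in X\cap Y$. Then
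there is $C>0$ such that
\[
\dist(x,X)+\dist(x,Y)\ge C\dist(x,X\cap Y)^{p(N,d)}
\quad\text{for }|x|\le1.
\]
\end{theorem}

The proof is given in Section~\ref{proofs}. For every $r\ge0$,
\begin{equation}\label{compare}
p(N,d)\le\frac{(2d-1)^{N+r}+1}{2}\le d(2d-1)^{N+r-1}\le d(6d-3)^{N+r-1}.
\end{equation}
As $\dist(x,X\cap Y)\le1$ for $|x|\le1$, the theorem implies \eqref{KSS1}. If
the origin is isolated in $X\cap Y$, then $\dist(x,X\cap Y)=|x|$ near it, and
we get \eqref{KSS2}.

The same exponent serves for mappings (compare \cite[Corollary 1.2]{KSS}).

\begin{cor}\label{cormap}
Let $X\subset\rr^N$ contain the origin, and let $F:X\to\rr^m$ be a continuous
mapping with $F(0)=0$ whose graph is described in degree $d$. Then there is
$C>0$ such that
\[
|F(x)|\ge C\dist(x,F^{-1}(0))^{p(N,d)}
\quad\text{for $x\in X$ near the origin}.
\]
\end{cor}

\section{Separation at infinity}\label{global}

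The global counterpart of Theorem \ref{thmlocal}, also proved in
Section~\ref{proofs}, is the following.

\begin{theorem}\label{thmglobal}
Let $X,Y\subset\rr^N$ be nonempty sets described in degree $d$. Then there is
$C>0$ such that
\[
\dist(x,X)+\dist(x,Y)\ge
C(1+|x|)\left(\frac{\dist(x,X\cap Y)}{1+|x|^2}\right)^{p(N,d)}
\quad\text{for }x\in\rr^N.
\]
\end{theorem}

To recover \eqref{KSS3}, put $q(x)=\dist(x,X\cap Y)/(1+|x|^d)$. The right-hand
side above is at least a positive multiple of $q(x)^{p(N,d)}$. Indeed, for
$d\ge2$ we have $1+|x|^2\le2(1+|x|^d)$, while for $d=1$ we have $p(N,1)=1$ and
$1+|x|^2\le(1+|x|)^2$. Since $q$ is bounded, \eqref{compare} gives
\eqref{KSS3}. If $X$ or $Y$ is empty, \eqref{KSS3} is trivial.

\section{An inequality for piecewise polynomial functions}\label{piecewise}

All the statements above come from the next theorem, which we prove in
Section~\ref{proofmain}.

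\begin{theorem}\label{thmmain}
Let $e\ge1$ be an integer and $\mathcal H$ a finite set of polynomials of
degree at most $e+1$. Let $f:\rr^N\to\rr$ be a $C^1$ function such that for
every $x$ some $h\in\mathcal H$ satisfies $h(x)=f(x)$ and
$\nabla h(x)=\nabla f(x)$. Then for every $R>0$ there is $C>0$ such that
\[
|f(a)|\ge C\rho^{\,e^N+1}
\]
whenever $|a|\le R$, $0<\rho\le1$ and $f$ has no zero in $B(a,\rho)$.
\end{theorem}

For a single polynomial this is \eqref{G}, with $\dist(x,f^{-1}(0))$ in place
of $|x|$ and no hypothesis on the zero set. For a system of inequalities it
gives an error bound.

\begin{cor}\label{corerror}
Let $S$ be the set \eqref{basic} and let $\Phi=\max\{0,-g_1,\dots,-g_k\}$. Then
for every $R>0$ there is $C>0$ such that
\[
\Phi(a)\ge C\rho^{\,p(N,d)}
\]
whenever $|a|\le R$, $0<\rho\le1$ and $B(a,\rho)\cap S=\emptyset$.
\end{cor}

Indeed, the function $f=\sum_s\min\{g_s,0\}^2$ is of class $C^1$, has zero set
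$S$, and satisfies $f\le k\Phi^2$. At any point $x$ it has the same value and
gradient as the polynomial $\sum_{s\in\Lambda}g_s^2$, where
$\Lambda=\{s:g_s(x)<0\}$. So Theorem \ref{thmmain} applies with $e=2d-1$.

\section{Proof of Theorem \ref{thmmain}}\label{proofmain}

Put $M=e^N$. We begin with the case of Perron's theorem that we need.

\begin{lemma}\label{perron}
Let $H_1,\dots,H_N\in\rr[x_1,\dots,x_N]$ have degree at most $e$, and let
$1\le j\le N$. Then $P(x_j,H_1,\dots,H_N)=0$ for some nonzero real polynomial
$P$ of degree at most $M$.
\end{lemma}

\begin{proof}
The lemma says that the products $x_j^{i}H^\beta$ with $i+|\beta|\le M$ are
linearly dependent. This is a closed condition on the coefficients of
$H=(H_1,\dots,H_N)$, so it suffices to treat a dense set of $H$.

Let $E=\{0,\dots,e-1\}^N$, a set with $M$ elements. When $H_i=x_i^e$ for all
$i$, the products $x^\gamma H^\beta$ with $\gamma\in E$ and
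$|\gamma|+e|\beta|\le n$ form a basis of the polynomials of degree at most $n$.
Being a basis means that a determinant does not vanish, so for generic $H$ the
same is true for all $n\le Ne$. For such $H$ and $\alpha\in E$ we can therefore
write
\[
x_jx^\alpha=\sum_{\gamma\in E}A_{\alpha\gamma}(H)\,x^\gamma,
\qquad \deg A_{\alpha\gamma}\le 1+|\alpha|-|\gamma|,
\]
where $A_{\alpha\gamma}=0$ if this bound is negative. Put
\[
P(y_0,y)=\det\bigl(y_0\,\mathrm{Id}-(A_{\alpha\gamma}(y))\bigr).
\]
It is monic in $y_0$, hence nonzero. We have $P(x_j,H)=0$, because the
corresponding matrix annihilates the nonzero vector $(x^\gamma)_{\gamma\in E}$.
Finally, the term of the determinant given by a permutation $\pi$ of $E$ has
degree at most $\sum_{\alpha\in E}(1+|\alpha|-|\pi(\alpha)|)=M$.
\end{proof}

By a \emph{box} we mean a product of $N$ compact intervals of positive length.
For $J\subset\{1,\dots,N\}$ we write $x_J=(x_i)_{i\in J}$ and
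$\partial_Jh=(\partial h/\partial x_i)_{i\in J}$. Let $f$ and $R$ be as in
Theorem \ref{thmmain}.

\begin{lemma}\label{box}
There are a constant $K>0$ and a finite set $\mathcal D$ of nonzero polynomials
on $\rr^N$, of degree at most $M$, with the following property. On every box
$Q\subset B(0,R+1)$ the function $f$ attains its minimum at a point $z$ such
that either $\nabla f(z)=0$, or
\[
|D(b)|\le K|\nabla f(z)|
\quad\text{for some $D\in\mathcal D$ and some vertex $b$ of $Q$}.
\]
\end{lemma}

\begin{proof}
Consider the finitely many triples $(h,J,j)$ with $h\in\mathcal H$ and
$j\in J\subset\{1,\dots,N\}$, and let $I$ denote the complement of $J$. The
list $x_J,\partial_jh,\partial_Ih$ consists of $x_j$ and $N$ polynomials of
degree at most $e$. By Lemma \ref{perron}, each triple has a nonzero polynomial
$P$ of degree at most $M$ with
\begin{equation}\label{relation}
P\bigl(x_J,\partial_jh(x),\partial_Ih(x)\bigr)=0\quad\text{for all }x\in\rr^N.
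\end{equation}
Fix a generic $v\in\rr^N$, so that none of the polynomials $P(x_J,y,v_I)$ in
the variables $x_J,y$ is zero. Extracting first the lowest power of $\tau$ and
then the lowest power of $y$, we write
\begin{equation}\label{lowest}
P(x_J,y,\tau v_I)=
\tau^k\Bigl(y^l\bigl(D(x_J)+yU(x_J,y)\bigr)+\tau V(x_J,y,\tau)\Bigr)
\end{equation}
with polynomials $D,U,V$, where $D\ne0$ and $\deg D\le M$. Let $\mathcal D$
consist of these $D$, regarded as polynomials on $\rr^N$. Let $K>0$ bound all
the values $|U(b_J,\partial_jf(z))|$ for $b,z\in B(0,R+1)$.

Now take a box $Q\subset B(0,R+1)$. For $\nu=1,2,\dots$ let $z_\nu$ minimize
$f(x)-\langle v,x\rangle/\nu$ on $Q$. Along a subsequence, the points $z_\nu$
converge to a point $z$, lie in the relative interior of one face of $Q$
(possibly a vertex or $Q$ itself), and satisfy
$\nabla f(z_\nu)=\nabla h(z_\nu)$ for one $h\in\mathcal H$. Let $b$ be a vertex
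of that face, $J$ the set of coordinates that are constant on it, and $I$ the
complement of $J$. Then
\begin{equation}\label{face}
(z_\nu)_J=b_J,\qquad \partial_Ih(z_\nu)=v_I/\nu .
\end{equation}
In the limit, $z$ minimizes $f$ on $Q$, $\nabla f(z)=\nabla h(z)$ and
$\partial_If(z)=0$.

If $\nabla f(z)\ne0$, then $y=\partial_jf(z)\ne0$ for some $j\in J$. By
\eqref{relation} and \eqref{face}, the polynomial \eqref{lowest} of the triple
$(h,J,j)$ vanishes at $(b_J,\partial_jh(z_\nu),1/\nu)$. Cancel the factor
$\tau^k$, let $\nu\to\infty$, and cancel $y^l$. What remains is
$D(b_J)=-yU(b_J,y)$, so $|D(b)|\le K|\nabla f(z)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We first fix constants that do not depend on $a$ and $\rho$. A polynomial has
finitely many critical values, as they form a semialgebraic subset of $\rr$
\cite{BCR} which has measure zero by Sard's theorem. Every critical value of
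$f$ is a critical value of some $h\in\mathcal H$. Hence, for some
$\varepsilon>0$, the function $f$ has no critical value in $(0,\varepsilon)$.

Let $D^+$ denote the leading form of $D\in\mathcal D$. Choose a generic
$w\in(0,\infty)^N$ with $|w|<1$, so that no $D^+$ vanishes at a vertex of the
box $W=\prod_i[-w_i,w_i]$. Put
\[
\omega=\min_iw_i>0,\qquad \lambda=\min_{D,u}|D^+(u)|>0,\qquad
L=2^NM\,\#\mathcal D+1,
\]
where $D$ runs through $\mathcal D$ and $u$ through the vertices of $W$.

Let $a$ and $\rho$ be as in the theorem. It is enough to treat the case
$f(a)>0$, since the other case follows by considering $-f$. As $\rho\le1$, we
may also assume that $f(a)<\varepsilon$. For $0\le t\le\rho$ put
\[
m(t)=\min_{a+tW}f .
\]
The sets $a+tW$ increase with $t$ and lie in $B(a,\rho)$, where $f$ is
positive. So $m$ is nonincreasing and $0<m(t)\le f(a)<\varepsilon$.

Let $t\in(0,\rho)$ be a point where $m$ is differentiable, and let $z$ be the
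minimum point in $a+tW$ given by Lemma \ref{box}. Since $0<f(z)<\varepsilon$,
we have $\nabla f(z)\ne0$. For $s>0$ the box $a+(t+s)W$ contains the closed
ball of radius $s\omega$ about $z$. Moving from $z$ against the gradient, we
get $m(t+s)\le m(t)-s\omega|\nabla f(z)|+o(s)$ as $s\to0^+$. Hence
\begin{equation}\label{slope}
-m'(t)\ge\omega|\nabla f(z)|\ge\frac{\omega}{K}\min_{D,u}|D(a+tu)|.
\end{equation}

Each $D(a+tu)$ is a polynomial in $t$ of degree at most $M$, with leading
coefficient $D^+(u)$. Together these polynomials have fewer than $L$ complex
roots. Divide $(0,\rho)$ into $L$ open intervals of equal length. One of them
contains the real part of no root; let $\Delta$ be its middle third. Then
$\Delta$ has length $\rho/(3L)\le1$, and its distance from every root is at
least $\rho/(3L)$. Factoring the polynomials, we obtain
\[
\min_{D,u}|D(a+tu)|\ge\lambda\Bigl(\frac{\rho}{3L}\Bigr)^M
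\quad\text{for }t\in\Delta.
\]
The monotone function $m$ is differentiable almost everywhere, and
\eqref{slope} gives
\[
f(a)\ge m(0)-m(\rho)\ge\int_\Delta\bigl(-m'(t)\bigr)\,dt
\ge\frac{\omega\lambda}{K}\Bigl(\frac{\rho}{3L}\Bigr)^{M+1}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thmlocal}, \ref{thmglobal} and Corollary
\ref{cormap}}\label{proofs}

Put $p=p(N,d)$ and $\delta(x)=\dist(x,X\cap Y)$. Write $X=\bigcup_iX_i$ and
$Y=\bigcup_jY_j$ as finite unions of nonempty sets of the form \eqref{basic}.
Since
\[
\dist(x,X)+\dist(x,Y)=\min_{i,j}\bigl(\dist(x,X_i)+\dist(x,Y_j)\bigr),
\]
it suffices in both theorems to bound $\dist(x,X_i)+\dist(x,Y_j)$ from below
for one pair $i,j$.

Let $g_1,\dots,g_k$ be the polynomials defining $X_i$ together with those
defining $Y_j$, and let $S=X_i\cap Y_j$ and $\Phi$ be as in Corollary
\ref{corerror}. The set $S$ may be empty. In any case
$B(x,\delta(x))\cap S=\emptyset$, because $S\subset X\cap Y$.

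If $g_s$ is one of the polynomials defining $X_i$, and $x'$ is a point of $X_i$
nearest to $x$, then $-g_s(x)\le g_s(x')-g_s(x)$ and
$|x'|\le2|x|+\dist(0,X_i)$. The same holds for $Y_j$. The mean value theorem
thus gives $C_1>0$ such that
\begin{equation}\label{lipschitz}
\Phi(x)\le C_1(1+|x|)^{d-1}\bigl(\dist(x,X_i)+\dist(x,Y_j)\bigr)
\quad\text{for }x\in\rr^N.
\end{equation}
Both theorems are trivial at points with $\delta(x)=0$, so we assume
$\delta(x)>0$.

\begin{proof}[Proof of Theorem \ref{thmlocal}]
For $|x|\le1$ we have $\delta(x)\le1$, so Corollary \ref{corerror} with
$\rho=\delta(x)$ gives $\Phi(x)\ge C\delta(x)^p$. Now apply \eqref{lipschitz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmglobal}]
By \eqref{lipschitz}, it is enough to show that
\begin{equation}\label{globalerror}
\Phi(x)\ge C(1+|x|)^d\left(\frac{\delta(x)}{1+|x|^2}\right)^p .
\end{equation}
Put $t=\max\{|x_1|,\dots,|x_N|\}$. Since $\delta$ grows at most linearly, we
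can fix $c\in(0,1/(8N)]$ such that $c\,\delta(x)\le\frac12\max\{1,t\}$ for all
$x$. For $t\le1$, \eqref{globalerror} follows from Corollary \ref{corerror}
with $\rho=c\,\delta(x)$.

Let $t>1$. Up to finitely many permutations and sign changes of the
coordinates, $x_1=t$. Consider the involution $T(z)=(1,z_2,\dots,z_N)/z_1$ of
the half-space $z_1>0$, and the polynomials $\tilde g_s(z)=z_1^dg_s(T(z))$ of
degree at most $d$. They define $\tilde S$ and $\tilde\Phi$ as in Corollary
\ref{corerror}. Put
\[
a=T(x)\in[-1,1]^N,\qquad \rho=\frac{c\,\delta(x)}{t^2}\le\frac1{2t}.
\]
As $a_1=1/t$, on $B(a,\rho)$ we have $z_1>1/(2t)$, and all coordinates are less
than $2$ in modulus. So the entries of the Jacobian matrix of $T$ are bounded
there by $8t^2$, and $T$ is Lipschitz on this ball with constant $8Nt^2$. Hence
$T$ maps $B(a,\rho)$ into $B(x,\delta(x))$, which does not meet $S$. Therefore
$B(a,\rho)\cap\tilde S=\emptyset$, and Corollary \ref{corerror} with
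$R=\sqrt N$ gives
\[
\Phi(x)=t^d\,\tilde\Phi(a)\ge Ct^d\bigl(c\,\delta(x)/t^2\bigr)^p .
\]
Since $1<t\le|x|\le\sqrt N\,t$, this proves \eqref{globalerror}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormap}]
The graph of $F$ is a finite union of sets
\[
\Gamma=\{(x,y)\in\rr^N\times\rr^m:g_1(x,y)\ge0,\dots,g_k(x,y)\ge0\},
\qquad\deg g_s\le d,
\]
and it suffices to consider the points $x$ with $(x,F(x))$ in one such
$\Gamma$. The inequalities $g_s(x,0)\ge0$ define a subset $S$ of $F^{-1}(0)$.
For $x$ near the origin,
\[
-g_s(x,0)\le g_s(x,F(x))-g_s(x,0)\le C_2|F(x)|
\]
with a constant $C_2$. If $F(x)=0$ there is nothing to prove. Otherwise apply
Corollary \ref{corerror} to $S\subset\rr^N$ with $\rho=\dist(x,F^{-1}(0))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} S. Basu, A. Mohammad-Nezhad, \emph{Improved effective
{\L}ojasiewicz inequality and applications}, Forum Math. Sigma 12 (2024),
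Paper No. e115.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry},
Springer, Berlin, 1998.

\bibitem{Ca} J. Canny, \emph{Generalised characteristic polynomials},
J. Symbolic Comput. 9 (1990), 241--250.

\bibitem{Cy} E. Cygan, \emph{A note on separation of algebraic sets and the
{\L}ojasiewicz exponent for polynomial mappings}, Bull. Sci. Math. 129 (2005),
139--147.

\bibitem{DK} D. D'Acunto, K. Kurdyka, \emph{Explicit bounds for the
{\L}ojasiewicz exponent in the gradient inequality for polynomials},
Ann. Polon. Math. 87 (2005), 51--61.

\bibitem{G} J. Gwo\'zdziewicz, \emph{The {\L}ojasiewicz exponent of an analytic
function at an isolated zero}, Comment. Math. Helv. 74 (1999), 364--375.

\bibitem{HN} P.-D. Hoang, H.-D. Nguyen, \emph{On the separation {\L}ojasiewicz
exponents of real analytic sets in the real plane}, arXiv:2603.15532 (2026).

\bibitem{J} Z. Jelonek, \emph{On the effective Nullstellensatz}, Invent. Math.
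162 (2005), 1--17.

\bibitem{JP} G. Jeronimo, D. Perrucci, \emph{On the minimum of a positive
polynomial over the standard simplex}, J. Symbolic Comput. 45 (2010), 434--442.

\bibitem{K} J. Koll\'ar, \emph{An effective {\L}ojasiewicz inequality for real
polynomials}, Period. Math. Hungar. 38 (1999), 213--221.

\bibitem{KS} K. Kurdyka, S. Spodzieja, \emph{Separation of real algebraic sets
and the {\L}ojasiewicz exponent}, Proc. Amer. Math. Soc. 142 (2014),
3089--3102.

\bibitem{KSS} K. Kurdyka, S. Spodzieja, A. Szlachci\'nska, \emph{Metric
properties of semialgebraic mappings}, Discrete Comput. Geom. 55 (2016),
786--800. Statements are numbered as in the preprint arXiv:1412.5088 (2014).

\bibitem{LMP} G. Li, B. S. Mordukhovich, T. S. Ph\d{a}m, \emph{New fractional
error bounds for polynomial systems with applications to H\"olderian stability
in optimization and spectral theory of tensors}, Math. Program. 153 (2015),
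333--362.

\bibitem{Pe} O. Perron, \emph{Algebra I. Die Grundlagen}, de Gruyter, Berlin,
1927.

\bibitem{Pl} A. P{\l}oski, \emph{Algebraic dependence of polynomials after
O.~Perron and some applications}, in: Computational Commutative and
Non-Commutative Algebraic Geometry, IOS Press, Amsterdam, 2005, 167--173.

\end{thebibliography}

\end{document}
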